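\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\def\dd{{\rm d}}

\begin{document}
\title{Singular limit for the filtered Burgers equation with general symmetric kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the regularization of the Burgers equation in which the unknown is transported by its convolution with an even kernel. For a class of kernels containing the Gaussian and the standard mollifier, we prove a nonlocal Oleinik inequality. We deduce convergence to the entropy solution, past the formation of shocks, for all bounded Lipschitz data and more generally under a one sided Osgood condition. Jumps of both signs are allowed if the datum is filtered first. We also show that filtering the datum does not restore convergence for general bounded data.
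\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main objective.} This paper concerns the nonlocal transport equation
\begin{align}
\begin{cases}
\partial_t u_\eps+W_\eps\,\partial_x u_\eps=0,\quad W_\eps\coloneqq u_\eps\ast\eta_\eps, & (t,x)\in(0,\infty)\times\R,\\
u_\eps(0,x)=u^0_\eps(x), & x\in\R,
\end{cases}\label{nonlocal}
\end{align}
where $\eta$ is an even probability density and $\eta_\eps(x)=\eps^{-1}\eta(x/\eps)$. It is the one dimensional inviscid version of Leray's regularization \cite{Leray}, and is called the \textbf{filtered Burgers equation}. As $\eps\to0$ it formally becomes
\begin{align}
\partial_t u+\partial_x\big(\tfrac12u^2\big)=0,\qquad u(0,\cdot)=u^0.\label{local}
\end{align}
The \textbf{singular limit} problem asks whether $u_\eps$ converges to the entropy solution of \eqref{local}. The difficulty is that \eqref{nonlocal} has no visible dissipation. It is reversible in time, and it preserves both the total variation and the range of the solution. Whatever enters a shock is stored in a thin layer, from which it could in principle emerge again. Our aim is to solve the problem for general kernels and for all times.

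\subsection{Background}
Bhat and Fetecau \cite{BF} studied \eqref{nonlocal} with $\eta=\frac12e^{-|x|}$. They proved convergence to a weak solution of \eqref{local} and observed numerically that the limit obeys Oleinik's inequality. Norgard and Mohseni \cite{NM1,NM2} introduced general kernels. When $1/\hat\eta$ is a polynomial with nonnegative coefficients, they identified the limit as the entropy solution for $C^1$ bell shaped data. They conjectured the same conclusion for continuous data, and proposed to handle discontinuous data by filtering them first. Some such step is needed, because an unfiltered increasing Riemann datum travels as a non-entropic shock. Coron, Keimer and Pflug \cite{CKP} proved convergence to a weak solution for symmetric nonlocal terms and $\mathrm{BV}$ data, and to the entropy solution for certain quasi-concave and quasi-convex data. Ghoshal, Venkatesh and Wiedemann \cite{GVW} treated symmetric mollifiers and arbitrary Lipschitz data up to the first shock, as well as special discontinuous data. After shocks have formed, all of these results identify the entropy solution only for data of a special shape.

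More is known for the conservative traffic models with one sided kernels; see \cite{CCMS,CDH,KP}, and \cite{CCS} for counterexamples in other conservative settings. Our starting point is the method of Coclite et al.\ \cite{Oleinik}, as developed by Ben-Porat \cite{BP}. One proves a one sided Lipschitz bound for the \textbf{nonlocal velocity} $W_\eps$, rather than for $u_\eps$, and extracts from it both compactness and the entropy condition. In \cite{Oleinik,BP} the bound comes from a Riccati inequality for $\max\partial_xW_\eps$, which relies on the differential equation satisfied by the one sided exponential kernel. We keep the strategy, but obtain the bound along characteristics, where no such equation is needed.

\subsection{Main Results}
We assume that for some $\Gamma>0$
\begin{align}\tag{K}\label{K}
\begin{gathered}
\eta\geq0\ \text{is even, Lipschitz and non-increasing on }[0,\infty),\\
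\int_\R\eta=1,\qquad \int_y^\infty\eta\leq\Gamma\eta(y)\ \text{ for all }y\geq0.
\end{gathered}
\end{align}
A \textbf{modulus} is a concave non-decreasing function $\omega:(0,\infty)\to(0,\infty)$; we allow $\omega(0^+)>0$. Solutions of \eqref{nonlocal} are understood as in Definition \ref{def}.

\begin{thm}\label{main}
Suppose that:
\begin{itemize}
\item[1.] $\eta$ satisfies \eqref{K}.
\item[2.] $u^0$ is bounded and $u^0(y)-u^0(x)\leq\omega(y-x)$ for all $x<y$, where $\omega$ is a modulus with $\int_0^1\frac{\dd h}{\omega(h)}=\infty$.
\end{itemize}
Let $u_\eps$ solve \eqref{nonlocal} with $u^0_\eps=u^0$ or $u^0_\eps=u^0\ast\eta_\eps$, and let $u$ be the entropy solution of \eqref{local}. Then:
\begin{enumerate}
\item There is $C_0>0$, depending only on $\eta$, such that for all $t\geq0$ and $x\in\R$
\begin{align}
\partial_xW_\eps(t,x)\leq C_0\frac{\omega(r_\eps(t))}{\eps},\qquad\text{where}\quad r_\eps'=C_0\,\omega(r_\eps),\quad r_\eps(0)=\eps.\label{oleinik}
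\end{align}
In particular, if $\partial_xu^0\leq L$ for some $L>0$, then $\partial_xW_\eps\leq C_0Le^{C_0Lt}$ for every $\eps>0$.
\item $u_\eps\to u$ and $W_\eps\to u$ in $L^1_\loc([0,\infty)\times\R)$ as $\eps\to0$.
\item If $\partial_xu^0\leq L$ and $u^0$ has finite total variation, then for every $T>0$
\[
\sup_{t\leq T}\|(u_\eps-u)(t,\cdot)\|_{L^1(\R)}=O(\sqrt\eps).
\]
\end{enumerate}
\end{thm}
We comment on the hypotheses.
\begin{enumerate}
\item[1.] The last condition in \eqref{K} is automatic for compactly supported kernels, and it holds for the Gaussian. Every nonnegative kernel from \cite{NM2} that is non-increasing on $[0,\infty)$ satisfies \eqref{K}. Indeed, the functions $\eta(y+\cdot)$, $y\geq0$, then span a finite dimensional space on $(0,\infty)$, where the $L^1$ and $L^\infty$ norms are equivalent.
\item[2.] Assumption 2 covers all bounded Lipschitz and log-Lipschitz data. It allows downward jumps and infinite total variation.
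\item[3.] Assumption 2 holds for a residual set of bounded uniformly continuous data. To see this, let $\mathcal O_k$ consist of the data at distance less than $e^{-kL}$ from an $L$-Lipschitz function, for some $L\geq1$. This set is open and dense. A datum in $\bigcap_k\mathcal O_k$ has a modulus $\omega(h)=\inf_k(2e^{-kL_k}+L_kh)$, and $\int_0^1\dd h/\omega\geq k-\log2$ for every $k$.
\end{enumerate}

The next two theorems address the proposal of \cite{NM2} for discontinuous data. The first applies, for example, to every bounded piecewise Lipschitz datum with finitely many jumps of either sign.

\begin{thm}\label{jumps}
Suppose that:
\begin{itemize}
\item[i.] $\eta$ satisfies \eqref{K}.
\item[ii.] $u^0\in L^\infty(\R)$, and there are $d,L>0$ such that on each open interval of length $6d$ either $\partial_xu^0\leq L$ or $\partial_xu^0\geq-L$ in the sense of distributions.
\end{itemize}
Let $u_\eps$ solve \eqref{nonlocal} with $u^0_\eps=u^0\ast\eta_\eps$. Then for every $T>0$ there is $C>0$ such that
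\[
\partial_xW_\eps(t,x)\leq\frac{C|\log\eps|}{t}\qquad\text{for }0<t\leq T,\ x\in\R\text{ and small }\eps.
\]
Moreover, $u_\eps$ and $W_\eps$ converge in $L^1_\loc([0,\infty)\times\R)$ to the entropy solution of \eqref{local}.
\end{thm}

\begin{thm}\label{counter}
There exist a compactly supported kernel satisfying \eqref{K}, a number $b>0$, a sequence $\eps_n\to0$ and a compactly supported $u^0\in L^\infty(\R)\cap C^\infty(\R\setminus\{0\})$ with $\lim_{h\to0}\frac1h\int_{-h}^h|u^0|=0$, such that the solutions of \eqref{nonlocal} with data $u^0\ast\eta_{\eps_n}$ satisfy
\[
u_{\eps_n}(t,x)\to b\,\mathrm{sgn}(x)\qquad\text{whenever }0<|x|<bt/3.
\]
In particular they do not converge to the entropy solution, even weakly.
\end{thm}

Thus, unlike in \cite{Oleinik,BP}, no bound $\partial_xW_\eps\leq C/t$ can hold for all bounded data and all kernels in \eqref{K}, even after filtering the datum. For general kernels we do not decide the case of continuous data outside the Osgood class. We also note that the kernel of Theorem \ref{counter} is not of the special form used in \cite{NM2}.

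\section{Preliminaries}
\begin{defn}\label{def}
Let $u^0_\eps$ be a bounded Borel function. A bounded $u_\eps\in C([0,\infty);L^1_\loc(\R))$ is a \textbf{solution} of \eqref{nonlocal} if $u_\eps(t,X(t,a))=u^0_\eps(a)$ for all $t$ and $a$, where
\[
\partial_tX(t,a)=W_\eps(t,X(t,a)),\qquad X(0,a)=a.
\]
\end{defn}
Here $W_\eps$ and $q\coloneqq\partial_xW_\eps=u_\eps\ast\eta_\eps'$ are bounded and continuous, so $X$ is a $C^1$ flow of increasing diffeomorphisms. Well-posedness results close to the following one are in \cite{NM1,CKP,GVW}. We give a proof in the appendix.

\begin{thm}\label{wp}
Assume \eqref{K} and fix $\eps>0$. Every bounded Borel datum has a solution. If $v,\tilde v$ are solutions and $v(0,\cdot)$ is Lipschitz, then for $t\leq T$
\[
\|(v-\tilde v)(t,\cdot)\|_\infty\leq C(\eps,T,v)\|(v-\tilde v)(0,\cdot)\|_\infty.
\]
In particular the solution is unique for Lipschitz data.
\end{thm}
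Our estimates apply to every solution, so uniqueness for rougher data is not needed. We use the following classical facts about \eqref{local}.

\begin{thm}[{see \cite[\S3.4]{Evans}}]\label{lax}
For $u^0\in L^\infty(\R)$, the entropy solution is the only bounded weak solution of \eqref{local} with $\partial_xu\leq1/t$. It is given a.e.\ by $u(t,x)=(x-y)/t$, where $y$ minimizes $\int_0^yu^0+(x-y)^2/(2t)$.
\end{thm}
We also recall that the entropy solution does not increase the total variation, and that it preserves a bound $\partial_xu\leq L$ with $L\geq0$.

From now on $M$ is a bound for $|u^0_\eps|$, and hence for $|u_\eps|$ and $|W_\eps|$. Suppressing the index $\eps$, we set
\[
A(t,\cdot)\coloneqq X(t,\cdot)^{-1},\qquad\rho\coloneqq\partial_xA>0,\qquad z(t,x)\coloneqq A(t,x)+tu_\eps(t,x)-x.
\]
The function $z$ measures how far a particle is from the straight Burgers characteristic on which it started, and $\rho$ measures how much it has been compressed. Along characteristics,
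\begin{align}
z(t,X(t,a))&=\int_0^t(u_\eps-W_\eps)(\tau,X(\tau,a))\,\dd\tau,\label{zchar}\\
\log\rho(t,X(t,a))&=-\log\partial_aX(t,a)=-\int_0^tq(\tau,X(\tau,a))\,\dd\tau.\label{rhochar}
\end{align}
Since $\partial_tA+W_\eps\rho=0$ and $|W_\eps|\leq M$, for every bounded interval $I$ we have
\begin{align}
|A(t,x)-x|\leq Mt,\qquad|\partial_tA|\leq M\rho,\qquad\int_I\rho\,\dd x\leq|I|+2Mt.\label{Abounds}
\end{align}

Let $\dd\nu(y)=-\eta'(y)\,\dd y$ on $(0,\infty)$. This is a nonnegative measure with $\nu((y,\infty))=\eta(y)$ and $\int2y\,\dd\nu=1$. All its moments are finite, because \eqref{K} forces exponential decay. Writing $[f]_y(x)=f(x+\eps y)-f(x-\eps y)$, we have
\begin{align}
\eps\,\partial_x(f\ast\eta_\eps)=\int[f]_y\,\dd\nu(y)\label{window}
\end{align}
for every $f$ of at most linear growth. For fixed $(t,x)$ define the following functions of $y>0$:
\[
B\coloneqq[A]_y>0,\qquad D\coloneqq[u_\eps]_y,\qquad\delta\coloneqq2\eps y+[z]_y,\qquad O\coloneqq\operatorname*{osc}_{[x-\eps y,\,x+\eps y]}u_\eps(t,\cdot).
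\]
By the definition of $z$ and \eqref{window},
\begin{gather}
B+tD=\delta,\qquad\int B\,\dd\nu=\eps\,\rho\ast\eta_\eps,\qquad\int D\,\dd\nu=\eps q,\label{BD}\\
\int|\delta|\,\dd\nu\leq\eps+\int_\R|\eta'(y)|\,|z(t,x-\eps y)|\,\dd y.\label{delta}
\end{gather}

\begin{lem}\label{kernel}
Assume \eqref{K}. At every point $(t,x)$,
\begin{align}
|u_\eps-W_\eps|\leq2\Gamma\int O\,\dd\nu.\label{osc}
\end{align}
Moreover, there is $C=C(\eta)$ such that for every $\sigma>0$ and every positive $f$ with $\log f\in L^\infty(\R)$,
\begin{align}
\int_\R|\eta'(y)|\log f(x-\eps y)\,\dd y\leq\frac1\sigma(f\ast\eta_\eps)(x)+2\eta(0)\log\sigma+C.\label{log}
\end{align}
\end{lem}
\begin{proof}
Clearly $|u_\eps-W_\eps|\leq2\int_0^\infty O\eta\,\dd y$. The function $O$ is non-decreasing, so its nonempty superlevel sets are half-lines. On a half-line \eqref{K} says that $\int_y^\infty\eta\leq\Gamma\nu((y,\infty))$. The layer cake formula gives \eqref{osc}.

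Let $H=\|\eta'\|_\infty$. Where $\eta(y)>0$, the inequality $\log\xi\leq\xi$ gives
\[
\log f(x-\eps y)\leq\frac{\eta(y)f(x-\eps y)}{\sigma H}+\log\sigma+\log\frac H{\eta(y)}.
\]
Multiply by $|\eta'(y)|\leq H$ and integrate, noting that $\eta'=0$ a.e.\ on $\{\eta=0\}$. By monotonicity, $\int|\eta'|=2\eta(0)$ and $\int|\eta'|\log(H/\eta)=2\int_0^{\eta(0)}\log(H/\xi)\,\dd\xi<\infty$. This proves \eqref{log}.
\end{proof}

The next lemma reduces the singular limit to an estimate on $z$. The role of symmetry in producing a weak solution is known; see \cite{NM2,CKP}.

\begin{lem}\label{ident}
Assume \eqref{K}. Suppose that $|u^0_\eps|\leq M$, that $u^0_\eps\to u^0$ in $L^1_\loc(\R)$, and that $z\to0$ in $L^1_\loc([0,\infty)\times\R)$ as $\eps\to0$. Let $u$ be the entropy solution of \eqref{local}. Then $u_\eps\to u$, $W_\eps\to u$ and $A\to x-tu$ in $L^1_\loc([0,\infty)\times\R)$.
\end{lem}
\begin{proof}
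By \eqref{Abounds}, $A$ is bounded in $\mathrm{BV}_\loc$. Along a subsequence it converges in $L^1_\loc$ to some $\bar A$ which is non-decreasing in $x$. Hence the bounded functions $u_\eps=(x-A+z)/t$ converge in $L^1_\loc$ to $\bar u=(x-\bar A)/t$, and so do the $W_\eps$. Note that $\partial_x\bar u\leq1/t$.

For $\varphi\in C_c^\infty([0,\infty)\times\R)$, the change of variables $x=X(t,a)$ gives
\begin{align}
\iint u_\eps\big(\partial_t\varphi+W_\eps\partial_x\varphi+q\varphi\big)\,\dd x\,\dd t+\int u^0_\eps\,\varphi(0,\cdot)\,\dd x=0.\label{weak}
\end{align}
By \eqref{window} and a translation in $x$,
\[
\iint u_\eps q\varphi=\int\!\!\iint u_\eps(t,x)u_\eps(t,x+\eps y)\frac{\varphi(t,x)-\varphi(t,x+\eps y)}{\eps}\,\dd x\,\dd t\,\dd\nu(y).
\]
The inner double integral is bounded by a constant times $y$, and it converges to $-y\iint\bar u^2\partial_x\varphi$. Therefore $\iint u_\eps q\varphi\to-\frac12\iint\bar u^2\partial_x\varphi$, and \eqref{weak} shows that $\bar u$ is a weak solution of \eqref{local}. By Theorem \ref{lax}, $\bar u=u$. As the limit is unique, the whole family converges.
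\end{proof}

\section{Proof of Theorem \ref{main}}
The idea is to compare \eqref{zchar} with \eqref{rhochar}. A particle can be deflected only by being compressed, so $|z|$ is essentially bounded by $\eps\log\rho$. Strongly compressed particles occupy very little space, so averages of $|z|$ at scale $\eps$ are small. By \eqref{BD} and \eqref{delta}, these averages bound $q$ from above. The following lemma closes this loop. It does not use the Osgood condition.

\begin{lem}\label{key}
Assume \eqref{K}. Let $\omega$ be any modulus, and suppose that $u^0_\eps(y)-u^0_\eps(x)\leq\omega(y-x)$ for all $x<y$. Then \eqref{oleinik} holds, and
\begin{align}
|z(t,x)|\leq C\big(r_\eps(t)+t\,\omega(r_\eps(t))\big)\big(1+\rho(t,x)\big),\label{zfinal}
\end{align}
where $C_0$ and $C$ depend only on $\eta$.
\end{lem}
\begin{proof}
In this proof $C$ denotes constants depending only on $\eta$. Set
\[
Y\coloneqq\frac\eps2\,\rho\ast\eta_\eps+t\eps q,\qquad N(t)\coloneqq\max\Big\{0,\ \sup_xY(t,x)\Big\}.
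\]
For fixed $\eps$, the function $N$ is lower semicontinuous and locally bounded. The factor $\frac12$ leaves room to absorb a logarithm in Step 4.

\textbf{Step 1. Two pointwise inequalities.} Since $\omega$ is concave and positive, $\ell(h)\coloneqq\omega(h)/h$ is non-increasing. Fix any $r>0$ and put $L=\ell(r)$. Then $\omega(h)\leq L(r+h)$ for all $h>0$. Consequently, for $x-\eps y\leq x_1\leq x_2\leq x+\eps y$,
\[
u_\eps(x_2)-u_\eps(x_1)\leq L(r+B).
\]
In particular $D\leq L(r+B)$. We also have
\[
u_\eps(x_1)-u_\eps(x_2)=\big(u_\eps(x_1)-u_\eps(x-\eps y)\big)+\big(u_\eps(x+\eps y)-u_\eps(x_2)\big)-D.
\]
Together these give $O\leq2L(r+B)-D$. Integrate the bounds for $D$ and $O$ against $\nu$, and use \eqref{BD}, \eqref{osc} and $\int B\,\dd\nu=2Y-2t\eps q$. We obtain
\begin{align}
\eps q&\leq\frac{L\,(\eta(0)r+2N(t))}{1+2Lt},\label{qbound}\\
|u_\eps-W_\eps|&\leq2\Gamma\big(2\eta(0)Lr+4LN(t)-(1+4Lt)\,\eps q\big).\label{uW}
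\end{align}

\textbf{Step 2. Choice of scale.} Let $r(t)$ be the absolutely continuous solution of
\begin{align}
r'=\omega(r)+\frac{\ell(r)\,(\eta(0)r+2N(t))}{1+2t\,\ell(r)},\qquad r(0)=\eps.\label{ode}
\end{align}
It exists for all times, since for $r\geq\eps$ the right-hand side is positive, locally Lipschitz in $r$ and of at most linear growth. By \eqref{qbound}, the positive part of $q$ satisfies $\eps q_+(\tau,\cdot)\leq r'(\tau)$ for a.e.\ $\tau$.

Now fix $t$, and write $r=r(t)$, $L=\ell(r)$ and $\lambda=1+4Lt$. For $\tau\leq t$ we have $\ell(r(\tau))\geq L$. The two terms in \eqref{ode} thus give $r'(\tau)\geq Lr(\tau)$ and $r'(\tau)\geq2LN(\tau)/\lambda$. Hence
\begin{align}
\eps\lambda\leq4\eps e^{Lt}\leq4r,\qquad2L\int_0^tN\,\dd\tau\leq\lambda r.\label{scale}
\end{align}

\textbf{Step 3. Deflection is bounded by compression.} Apply \eqref{uW}, with these fixed $r$ and $L$, at all times $\tau\leq t$ on the characteristic ending at $(t,x)$. We have $-(1+4L\tau)q\leq\lambda(q_+-q)$. By \eqref{rhochar}, along this characteristic
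\[
\int_0^t\eps(q_+-q)\,\dd\tau\leq r+\eps\log\rho(t,x).
\]
Using \eqref{zchar} and \eqref{scale}, we find
\begin{align}
|z(t,x)|\leq C\lambda r+K\eps\log\rho(t,x),\qquad K\coloneqq2\Gamma\lambda.\label{zlog}
\end{align}

\textbf{Step 4. Conclusion.} By \eqref{BD} and \eqref{delta},
\[
Y(t,x)\leq\eps+\int_\R|\eta'(y)|\,|z(t,x-\eps y)|\,\dd y-\frac\eps2(\rho\ast\eta_\eps)(t,x).
\]
Insert \eqref{zlog}, and apply \eqref{log} with $f=\rho(t,\cdot)$ and $\sigma=2K$. The two terms containing $\rho\ast\eta_\eps$ cancel. With \eqref{scale}, we are left with
\[
N(t)\leq\eps+C\lambda r+K\eps\big(2\eta(0)\log(2K)+C\big)\leq C\lambda r+C\eps\lambda^2\leq C\lambda r.
\]
Since $\lambda\leq2(1+2Lt)$, the fraction in \eqref{ode} is at most $CLr=C\omega(r)$. This holds for every $t$. Thus $r'\leq C_0\omega(r)$ for some $C_0=C_0(\eta)$, and separation of variables gives $r\leq r_\eps$. Now \eqref{oleinik} follows from \eqref{qbound}. Finally \eqref{zfinal} follows from \eqref{zlog}, because $\eps\leq r$, $\log\rho\leq\rho$ and $\lambda r=r+4t\omega(r)$.
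\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.} \textbf{1.} Convolution with $\eta_\eps$ preserves assumption 2, so \eqref{oleinik} follows from Lemma \ref{key}. If $\omega(h)=Lh$, then $r_\eps(t)=\eps e^{C_0Lt}$.

\textbf{2.} We have $\int_\eps^{r_\eps(T)}\dd h/\omega(h)=C_0T$. The Osgood condition therefore implies $r_\eps(T)\to0$ for every $T$, and it also implies $\omega(0^+)=0$. By \eqref{zfinal} and \eqref{Abounds}, $z\to0$ in $L^1_\loc$. Lemma \ref{ident} gives the convergence.

\textbf{3.} We follow the $\mathrm{Lip}^+$ argument of Nessyahu and Tadmor \cite{NT}. Constants may now depend on $u^0$ and $T$. Set
\[
Q(t,x)\coloneqq\frac1\eps\int\!\int_{x-\eps y}^xu_\eps(t,\xi)\,u_\eps(t,\xi+\eps y)\,\dd\xi\,\dd\nu(y),\qquad F\coloneqq W_\eps u_\eps-Q.
\]
Then $\partial_xQ=qu_\eps$, so \eqref{weak} reads $\partial_tu_\eps+\partial_xF=0$. The total variation of $u_\eps(t,\cdot)$ is constant in time, $\int y\,\dd\nu=\frac12$ and $\int y^2\dd\nu<\infty$. Hence $W_\eps-u_\eps$, $Q-\frac12u_\eps^2$ and $E\coloneqq\frac12W_\eps^2-F\ast\eta_\eps$ are $O(\eps)$ in $L^1(\R)$, uniformly in time.

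Let $\phi$ be a primitive of $u^0$. Let $\Theta^0$ be $\phi\ast\eta_\eps-\phi$ for unfiltered data, and $\phi\ast\eta_\eps\ast\eta_\eps-\phi$ for filtered data. Since $\eta$ is even, $\|\Theta^0\|_{L^1}=O(\eps^2)$. The function $\Theta=\Theta^0+\int_0^t(\frac12u^2-F\ast\eta_\eps)\,\dd\tau$ is bounded and Lipschitz on $[0,T]\times\R$, and
\[
\partial_x\Theta=W_\eps-u,\qquad\partial_t\Theta+\tfrac12(W_\eps+u)\,\partial_x\Theta=E.
\]
By part 1, $\partial_x(W_\eps+u)\leq C$. Multiply the equation by $e^{-\sigma|x|}\mathrm{sgn}\,\Theta$, integrate by parts, apply Gr\"onwall's inequality and let $\sigma\to0$. This yields $\|\Theta(t,\cdot)\|_{L^1}\leq C\eps$. The interpolation inequality $\|\partial_x\Theta\|_{L^1}^2\leq C\|\Theta\|_{L^1}\mathrm{TV}(\partial_x\Theta)$ concludes the proof. \qed

\section{Proof of Theorem \ref{jumps}}
Near a filtered upward jump, particles are deflected by expansion rather than by compression. We treat them separately for a short time. Let $M=\|u^0\|_\infty$, and enlarge $L$ so that $Ld\geq2M$. Put $t_1=1/(2L)$ and fix $T\geq t_1$. Let $\eps\leq\frac12$ and $\eps^2\leq d$. Constants $C$ may depend on $\eta,M,L,T$. In this section we set
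\[
N(t)\coloneqq\eps+\sup_x\int_\R|\eta'(y)|\,|z(t,x-\eps y)|\,\dd y.
\]
This function is lower semicontinuous and bounded on $[0,T]$. By \eqref{delta}, $\int|\delta|\,\dd\nu\leq N$.

\textbf{Step 1. The filtered datum.} Call $a\in\R$ \emph{falling} if $\partial_xu^0\leq L$ on $(a-3d,a+3d)$, and \emph{rising} otherwise. If $a$ is falling and $|x-a|\leq2d$, then $u^0(x+h)-u^0(x-h)\leq2Lh$ for a.e.\ $h>0$; for $h\geq d$ this follows from $Ld\geq2M$. By \eqref{window}, $\partial_xu^0_\eps\leq L$ on $[a-2d,a+2d]$. Likewise, $\partial_xu^0_\eps\geq-L$ on this interval if $a$ is rising.

Consider now a point $(t,X(t,a'))$ with $|a'-a|\leq d$. The number $B$ is the length of an interval containing $a'$, and $D$ and $O$ are the increment and the oscillation of $u^0_\eps$ on that interval. Either the interval lies in $[a-2d,a+2d]$, or $LB\geq2M$. In both cases
\begin{align}
D\leq LB\ \text{ if $a$ is falling},\qquad D\geq-LB\ \text{ if $a$ is rising},\label{signs}
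\end{align}
and $O\leq|D|+2LB$. Since $B=\delta-tD$, inequality \eqref{osc} gives, for $t\leq T$,
\begin{align}
|u_\eps-W_\eps|\leq K\int|D|\,\dd\nu+CN,\qquad K\coloneqq2\Gamma(1+2LT).\label{uW2}
\end{align}

\textbf{Step 2. Sign information.} If $D>0$, then $B\leq\delta$ and $tD\leq\delta$. So $D_+\leq2L|\delta|$ when $a$ is falling, by \eqref{signs}, and also when $t\geq t_1$. Writing $|D|=2D_+-D$ in \eqref{uW2}, we get
\begin{align}
|u_\eps-W_\eps|\leq CN-K\eps q\qquad\text{if $a$ is falling or }t\geq t_1.\label{fall}
\end{align}
If $a$ is rising, $t\leq t_1$ and $D<0$, then $|D|\leq L(\delta+t|D|)\leq L\delta+\frac12|D|$. So $D_-\leq2L|\delta|$. Writing $|D|=2D_-+D$, we get
\begin{align}
|u_\eps-W_\eps|\leq CN+K\eps q\qquad\text{if $a$ is rising and }t\leq t_1.\label{rise}
\end{align}
Both inequalities hold at $(t,X(t,a'))$ for all $|a'-a|\leq d$.

\textbf{Step 3. Rising points at short times.} Let $a$ be rising and $t\leq t_1$. Put
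\[
Z(a')\coloneqq z(t,X(t,a'))=a'+tu^0_\eps(a')-X(t,a').
\]
By \eqref{zchar}, \eqref{rhochar} and \eqref{rise},
\[
|Z(a')|\leq C\int_0^tN\,\dd\tau+K\eps\log\partial_aX(t,a')\qquad\text{for }|a'-a|\leq d.
\]
The mean value theorem provides $a_-\in[a-\eps^2,a]$ and $a_+\in[a,a+\eps^2]$ at which $\partial_aX\leq1+2MT\eps^{-2}$. Since $X(t,\cdot)$ is increasing and $|\partial_xu^0_\eps|\leq C/\eps$, we have $Z(a_+)-C\eps\leq Z(a)\leq Z(a_-)+C\eps$. Therefore
\begin{align}
|z(t,X(t,a))|\leq C\int_0^tN\,\dd\tau+C\eps|\log\eps|.\label{fan}
\end{align}

\textbf{Step 4. Conclusion.} Let $\tilde A(t,x)=X(\min\{t,t_1\},A(t,x))$ and $\tilde\rho=\partial_x\tilde A$. Thus $\tilde\rho=1$ for $t\leq t_1$, while afterwards $\log\tilde\rho$ is the integral of $-q$ along characteristics from time $t_1$. For falling $a$, integrate \eqref{fall} from time $0$. For rising $a$, use \eqref{fan} up to time $t_1$ and integrate \eqref{fall} from then on. In all cases
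\begin{align}
|z(t,x)|\leq C\int_0^tN\,\dd\tau+C\eps|\log\eps|+K\eps\log(\rho+\tilde\rho)(t,x).\label{zall}
\end{align}
Both $A$ and $\tilde A$ differ from $x$ by at most $MT$, so \eqref{window} gives $\eps(\rho+\tilde\rho)\ast\eta_\eps\leq C$. Applying \eqref{log} with $f=\rho+\tilde\rho$ and $\sigma=1/\eps$, we deduce
\[
N(t)\leq C\eps|\log\eps|+C\int_0^tN\,\dd\tau.
\]
By Gr\"onwall's inequality, $N\leq C\eps|\log\eps|$ on $[0,T]$. The bound on $q$ follows, since $t\eps q\leq N$ by \eqref{BD}. Finally \eqref{zall} gives $|z|\leq C\eps|\log\eps|+K\eps(\rho+\tilde\rho)$, which tends to $0$ in $L^1_\loc$. Lemma \ref{ident} completes the proof. \qed

\section{Proof of Theorem \ref{counter}}
We construct a kernel for which a smooth profile of width $O(\eps)$ sustains a non-entropic shock forever. We then place a preimage of this profile under the filter inside $u^0$, at each scale $\eps_n$.

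Let $\Lambda(x)=(1-|x|)_+$, and let $\delta_j$ be the Dirac mass at $j$. Choose $\beta\in[2,3]$ so that all complex zeros of the Laurent polynomial $\beta+\sum_{|j|\leq199}\xi^j$ are simple. This excludes only finitely many values of $\beta$. Set
\[
c\coloneqq\frac1{399+\beta},\qquad\gamma\coloneqq c\Big(\beta\delta_0+\sum_{|j|\leq199}\delta_j\Big),\qquad\eta\coloneqq\gamma\ast\Lambda.
\]
Then $\eta=c(1+\beta\Lambda)$ on $[-199,199]$, and $\eta$ decreases linearly to $0$ at $\pm200$. So \eqref{K} holds. The function $G(x)=\int_0^x\eta$ is odd, it is concave on $[0,\infty)$, and
\begin{align}
G(x)=c\big(x+\tfrac\beta2\big)\ \text{ on }[1,199],\qquad G(x)=\tfrac12\ \text{ on }[200,\infty).\label{G}
\end{align}
Define
\[
s\coloneqq4G(110)=\frac{440+2\beta}{399+\beta}\in(1.1,\,1.11),\qquad b\coloneqq s-1.
\]
Let $P_0$ be the odd function equal to $-1$ on $(0,110)$ and to $b$ on $(110,\infty)$. Fix a smooth even probability density $\chi$ supported in $[-1,1]$. Then $\psi\coloneqq\Lambda\ast\chi$ is supported in $[-2,2]$.

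\begin{lem}\label{core}
The solution $v$ of \eqref{nonlocal} with $\eps=1$ and datum $\psi\ast P_0$ satisfies $v(t,x)=b\,\mathrm{sgn}(x)$ for all $|x|\geq114$ and all $t\geq0$.
\end{lem}
\begin{proof}
By uniqueness, $v$ and $X$ are odd in the space variable. The derivative of the datum is $-2\psi+s\psi(\cdot-110)+s\psi(\cdot+110)$. Writing $X_0(a)=X(t,a)$ and $X_1(a)=X(t,110+a)$, we find that $W=v\ast\eta$ is given by
\begin{align}
W(t,x)=\int_{-2}^2\Big(-2G(x-X_0(a))+sG(x-X_1(a))+sG(x+X_1(a))\Big)\psi(a)\,\dd a.\label{Wcore}
\end{align}
Let $e=X_0(2)$, $w=X_1(2)-X_1(-2)$ and $m=\int X_1\psi\,\dd a$. Initially $(e,w,m)=(2,4,110)$. Consider the maximal time interval starting at $0$ on which $e\leq3$, $w\leq5$ and $|m-110|\leq1$. There $|X_0(a)|\leq3$ and $X_1(a)\in[104,116]$ for $|a|\leq2$.

For $x\in[104,116]$, we use \eqref{G}, the identity $\int X_0\psi=0$ and the choice of $s$ to reduce \eqref{Wcore} to
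\[
W(t,x)=-2c(x-110)+s\int G(x-X_1(a))\psi(a)\,\dd a.
\]
Since $G$ is odd, it follows that $m'=-2c(m-110)$, so $m\equiv110$. By concavity of $G$, whenever $4\leq w\leq5$ we have
\[
w'\leq-2cw+2sG(w/2)=c\big(s\beta-(2-s)w\big)\leq c\,(3.33-0.89\cdot4)<0.
\]
Next, evaluate \eqref{Wcore} at $x=e$. The last two terms contribute $2sce$. In the first term we symmetrize in $a$ and use $G(e-X_0)+G(e+X_0)\geq G(2e)$. Whenever $2\leq e\leq3$, this gives
\[
e'\leq-G(2e)+2sce=c\big(2be-\tfrac\beta2\big)\leq c\,(0.66-1)<0.
\]
Thus $e\leq2$, $w\leq4$ and $m=110$ on the whole interval, which must therefore be $[0,\infty)$. In particular $X(t,112)\leq m+w\leq114$. The datum equals $b$ on $[112,\infty)$, and the claim follows.
\end{proof}

Let $P=P_0\mathbf 1_{(-1000,1000)}$ and $p=\psi\ast P$. The function $p$ is odd and agrees with $\psi\ast P_0$ on $[-998,998]$. On $[998,1002]$ it is non-increasing from $b$ to $0$, and it vanishes on $[1002,\infty)$.

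\begin{lem}\label{deconv}
There is a bounded smooth function $f$ with $f\ast\eta=p$.
\end{lem}
\begin{proof}
On sequences indexed by $\mathbb Z$, convolution with $\gamma$ is $R(S)$, where $S$ is the shift and $R(\xi)=c(\beta+\sum_{|j|\leq199}\xi^j)$. The zeros $\xi_k\neq0$ of $R$ are simple, so $1/R(\xi)=\sum_kc_k/(\xi-\xi_k)$ for some $c_k\in\mathbb C$. Each equation $(S-\xi_k)E^k=\delta_0$ has a bounded solution, namely a geometric sequence supported on the half-line on which it does not grow. Then $E=\operatorname{Re}\sum_kc_kE^k$ is bounded and $R(S)E=\delta_0$. Since $P$ has compact support, $F=\sum_jE_jP(\cdot-j)$ is bounded, and $\gamma\ast F=P$. Take $f=\chi\ast F$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{counter}.} \textbf{Step 1. The datum.} Let $M=\|f\|_\infty$ and $x_n=2^{-n}$. Fix a smooth cutoff $0\leq\zeta\leq1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
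\[
U_{n,\eps}(x)\coloneqq f\Big(\frac{x-x_n}\eps\Big)\zeta\Big(\frac{x-x_n}{\sqrt\eps}\Big).
\]
By Lemma \ref{deconv}, for small $\eps$,
\begin{align}
(U_{n,\eps}\ast\eta_\eps)(x)=p\Big(\frac{x-x_n}\eps\Big)+O(\sqrt\eps)\quad\text{uniformly in }x,\label{seed}
\end{align}
and the error vanishes for $|x-x_n|\leq\frac12\sqrt\eps$. We will choose $\eps_n\to0$ inductively and set $U_n=U_{n,\eps_n}$ and $u^0=\sum_{n\geq1}U_n$. We require first that
\begin{align}
\operatorname{supp}U_n\subset\big[\tfrac78x_n,\tfrac98x_n\big],\qquad\|U_n\|_{L^1}\leq\tfrac b{32}x_n^2.\label{small}
\end{align}
This holds for small $\eps_n$, and it gives all the stated properties of $u^0$.

Suppose that $U_1,\dots,U_{n-1}$ have been chosen. Let $v_\eps$ be the solution of \eqref{nonlocal} with datum $v^0_\eps=(U_1+\dots+U_{n-1}+U_{n,\eps})\ast\eta_\eps$. We claim that for all small $\eps$
\begin{align}
v_\eps(t,x)=b\,\mathrm{sgn}(x-x_n)\qquad\text{if }t\leq n\text{ and }114\eps\leq|x-x_n|\leq bt/3.\label{claim}
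\end{align}

\textbf{Step 2. The outer solutions.} Let $v^+$ be the solution whose datum equals $b$ for $x\leq x_n+998\eps$ and equals $v^0_\eps$ otherwise. Let $X$ and $A$ be its flow and inverse flow, and put $y_\eps(t)=X(t,x_n+998\eps)$. Then $v^+=b$ to the left of $y_\eps$. We show that for small $\eps$
\begin{align}
y_\eps(t)\geq x_n+998\eps+bt/3\qquad\text{for }t\leq n.\label{front}
\end{align}
For $t\leq t_0\coloneqq x_n/(8M)$, the particles in $[y_\eps,y_\eps+200\eps]$ started to the left of $\frac32x_n$. There the datum is at least $-C\sqrt\eps$, by \eqref{seed} and \eqref{small}. Hence $y_\eps'\geq b/2-C\sqrt\eps\geq b/3$, which proves \eqref{front} on $[0,t_0]$.

For later times we use Lemma \ref{key}. The datum of $v^+$ is the sum of a non-increasing function, a term of size $O(\sqrt\eps)$, and a function whose Lipschitz constant is bounded independently of $\eps$. So the lemma applies with $\omega(h)=C_n(\sqrt\eps+h)$, for which $r_\eps(T)=O(\sqrt\eps)$ for every $T$. By \eqref{zfinal} and Lemma \ref{ident}, $A\to x-t\bar u$ in $L^1_\loc$. Here $\bar u$ is the entropy solution with datum $\bar u^0=b\mathbf 1_{\{x<x_n\}}+\sum_{k<n}U_k$.

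We have $\int_{x_n}^y\bar u^0\geq-\frac b4(y-x_n)$ for $y\geq x_n$. Indeed, the integral vanishes unless $\frac78x_k\leq y$ for some $k<n$. For the least such $k$, \eqref{small} bounds its absolute value by $\frac b{16}x_k$, while $y-x_n\geq\frac38x_k$. Now let $\xi=x-x_n<3bt/8$, and consider $\int_{x_n}^y\bar u^0+(x-y)^2/(2t)$ as a function of $y$. On $\{y\leq x_n\}$ its minimum is $b\xi-b^2t/2$, attained at $y=x-bt$. On $\{y\geq x_n\}$ it is at least $-b\xi/4-b^2t/32$, which is larger. By Theorem \ref{lax}, $\bar u=b$ on
\[
\Omega\coloneqq\{t>0,\ x-x_n<3bt/8\}.
\]

By \eqref{Abounds}, $A(t',x')\geq A(t,x)$ whenever $x'-x\geq M|t'-t|$. So $A(t,x)$ lies between the averages of $A$ over two small triangles with vertex $(t,x)$, one on each side. It follows that $A\to x-bt$ locally uniformly in $\Omega$. For small $\eps$ we thus have $A(t,x_n+998\eps+bt/3)<x_n$ on $[t_0,n]$. This completes the proof of \eqref{front}.

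Define $v^-$ in the same way, with datum $-b$ for $x\geq x_n-998\eps$ and $v^0_\eps$ otherwise. The reflected argument, with the terms $U_k$ absent, shows that $v^-=-b$ for $x\geq x_n-998\eps-bt/3$ and $t\leq n$.

\textbf{Step 3. Gluing.} With $v$ as in Lemma \ref{core}, the function $v^c(t,x)=v(t/\eps,(x-x_n)/\eps)$ solves \eqref{nonlocal}. For $t\leq n$, the $C^1$ function $v^c+(v^+-b)+(v^-+b)$ equals $v^c$ on $\{|x-x_n|\leq998\eps\}$, and it equals $v^\pm$ on $\{\pm(x-x_n)\geq114\eps\}$. The kernel $\eta_\eps$ is supported in $[-200\eps,200\eps]$, and every interval of length $400\eps$ lies in one of these three regions. Hence this function solves \eqref{nonlocal}. Its datum is $v^0_\eps$, so by uniqueness it equals $v_\eps$. This proves \eqref{claim}.

\textbf{Step 4. Conclusion.} For each $k<n$, let $v_k$ be the solution with parameter $\eps_k$ and datum $(U_1+\dots+U_k)\ast\eta_{\eps_k}$. By Theorem \ref{wp}, there is $\sigma_k>0$ such that changing this datum by at most $\sigma_k$ in the supremum norm changes the solution by at most $1/k$ on $[0,k]\times\R$. Choose $\eps_n<1/n$ so small that \eqref{small} and \eqref{claim} hold and
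\[
\|U_n\ast\eta_{\eps_k}\|_\infty\leq2^{-n}\sigma_k\qquad\text{for all }k<n.
\]
This is possible because $\|U_{n,\eps}\|_{L^1}=O(\sqrt\eps)$, and it completes the induction.

For each $n$, the terms $U_j$ with $j>n$ change the filtered datum by at most $\sigma_n$. So $|u_{\eps_n}-v_n|\leq1/n$ on $[0,n]\times\R$. Since $x_n\to0$, \eqref{claim} gives the asserted limit. This limit has an upward jump at $x=0$ for all $t>0$, so by Theorem \ref{lax} it is not the entropy solution. \qed

\appendix
\section{}
\noindent\textbf{Proof of Theorem \ref{wp}.} \textbf{Existence.} Let $|v^0|\leq M$. For $k\in\mathbb N$, define $v^k$ on successive time intervals of length $1/k$ by transporting $v^0$ with the delayed velocity $W^k(t,\cdot)=v^k((t-1/k)_+,\cdot)\ast\eta_\eps$. Then $|W^k|\leq M$ and $|\partial_xW^k|\leq2\eta(0)M/\eps$. The flows $X^k$ and their inverses $A^k$ are therefore equi-Lipschitz on each strip $[0,T]\times\R$. Along a subsequence they converge locally uniformly to mutually inverse maps $X$ and $A$.

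We have $v^k=v^0\circ A^k\to v\coloneqq v^0\circ A$ in $C([0,T];L^1_\loc)$. This is clear for continuous $v^0$. It follows in general by approximating $v^0$ in $L^1_\loc$, since the maps $A^k(t,\cdot)$ are uniformly bi-Lipschitz. Hence $W^k\to v\ast\eta_\eps$ locally uniformly. Passing to the limit in the integral equation for $X^k$ shows that $X$ is the flow of $v\ast\eta_\eps$.

\textbf{Stability.} Let $W,A,\rho$ be associated with $v$, and $\tilde W,\tilde X$ with $\tilde v$. Denote the data by $v^0$ and $\tilde v^0$. We have
\[
\frac{\dd}{\dd t}A(t,\tilde X(t,a))=\big(\rho\,(\tilde W-W)\big)(t,\tilde X(t,a)),
\]
and $(v-\tilde v)(t,\tilde X(t,a))=v^0(A(t,\tilde X(t,a)))-\tilde v^0(a)$. Since $\|\tilde W-W\|_\infty\leq\|\tilde v-v\|_\infty$, for $t\leq T$ we obtain
\[
\|(v-\tilde v)(t,\cdot)\|_\infty\leq\|v^0-\tilde v^0\|_\infty+\mathrm{Lip}(v^0)\sup_{[0,T]\times\R}\rho\ \int_0^t\|(v-\tilde v)(\tau,\cdot)\|_\infty\,\dd\tau.
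\]
The supremum of $\rho$ is finite by \eqref{rhochar}, and Gr\"onwall's inequality gives the estimate. \qed

\end{document}
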